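\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{que}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{Sparse ultrafilters and a question of Hindman and Strauss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that neither the smallest ideal of $\beta\N$ nor its closure is prime, or even semiprime. This answers a question of Hindman and Strauss. There is an ultrafilter $r$ such that $r+r$ lies in the smallest ideal, although $r$ contains a set with no three-term progression and with barely more than linearly many patterns. For a separable topological group, we prove that the smallest ideal of the Samuel compactification is semiprime exactly when the group is precompact. For a countable group, we determine which ultrafilters can be the right-hand factor in a failure of primeness.
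\end{abstract}

\section{Introduction}

This paper concerns the ways in which a product can fall into the smallest ideal of a compact semigroup of ultrafilters. Write $\N=\{1,2,\dots\}$ and $\omega=\N\cup\{0\}$. Addition on $\N$ extends to the space $\beta\N$ of ultrafilters, where $A\in q+p$ iff $\{n: A-n\in p\}\in q$. This makes $\beta\N$ a \emph{compact right-topological semigroup}: the operation is associative, and each map $q\mapsto q+p$ is continuous. Every such semigroup $S$ has a smallest two-sided ideal $K(S)$, whose elements we call \emph{minimal}. The ideal $K(\beta\N)$ is the source of many of the applications of $\beta\N$ to Ramsey theory; see \cite{HS}.

Minimality has a dynamical meaning. If $T$ is a continuous self-map of a compact Hausdorff space $X$, then each $p\in\beta\N$ acts on $X$ by $x\mapsto\lim_{n\to p}T^nx$, and addition of ultrafilters corresponds to composition. The ultrafilter $p$ is minimal exactly when it sends every point of every such system into a minimal subsystem. It is natural to ask whether two ultrafilters which lack this property can acquire it by being composed.

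An ideal $I$ of a semigroup is \emph{prime} if $qp\in I$ implies that $q\in I$ or $p\in I$. It is \emph{semiprime} if $rr\in I$ implies that $r\in I$. Prime ideals are semiprime. The following question goes back at least to the 1996 paper \cite{HS1}; see also \cite{HSZ} and \cite{HS2}.

\begin{que}[Hindman and Strauss]
\label{MainQuestion}
Is $K(\beta\N)$ prime? Is it semiprime? What about its closure $\overline{K(\beta\N)}$?
\end{que}

Hindman and Strauss \cite{HS1} established several partial forms of primeness. Hindman, Strauss, and Zamboni \cite{HSZ} studied the left ideal of those ultrafilters which send one given point of a dynamical system into a minimal subsystem. For points of the full shift, they showed that this left ideal is strictly larger than $K(\beta\N)$. Question \ref{MainQuestion} asks whether the same can happen for a non-minimal point of $\beta\N$ itself. We know of no earlier answer to any part of it.

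We answer every part negatively, using ultrafilters which are very far from minimal. An \emph{$N$-pattern} of a set $A\subseteq\omega$ is a subset of $\{0,\dots,N-1\}$ which has a translate contained in $A$. Let $\pi_A(N)$ be the number of $N$-patterns of $A$. If $A$ belongs to an ultrafilter in $\overline{K(\beta\N)}$, then $\pi_A$ grows exponentially (Lemma \ref{ManyPatterns}). Write $r^{(k)}$ for the sum of $k$ copies of $r$. Our first theorem is the following.

\begin{theorem}
\label{MainN}
Let $m\geq2$, and let $f:\N\to\N$ tend to infinity. There is $r\in\beta\N$ such that
\begin{enumerate}
\item $r^{(m)}\in K(\beta\N)$, and
\item each of $r^{(1)},\dots,r^{(m-1)}$ contains a set $A$ which has no three-term arithmetic progression and satisfies $\pi_A(N)\leq Nf(N)$ for all large $N$.
\end{enumerate}
\end{theorem}

The bound in (2) cannot be improved, since $\pi_A(N)/N\to\infty$ for every infinite $A$, as one sees by counting two-element patterns. The case $m=2$ gives the following.

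\begin{cor}
\label{NotPrime}
Neither $K(\beta\N)$ nor $\overline{K(\beta\N)}$ is semiprime, so neither is prime. The same holds for the ideal of ultrafilters whose members all have positive upper Banach density, and for the ideal of ultrafilters whose members all contain arbitrarily long arithmetic progressions.
\end{cor}

The question makes sense for any topological group $G$, with the \emph{Samuel compactification} $S(G)$ in place of $\beta\N$. If $G$ is precompact, then $S(G)$ is a compact group and is its own smallest ideal. Our second theorem says that among separable groups, this is the only case in which the answer is positive. It applies to all countably infinite discrete groups and to all non-compact Polish groups.

\begin{theorem}
\label{MainGroups}
For a separable topological group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is precompact.
\item $K(S(G))$ is prime.
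\item $K(S(G))$ is semiprime.
\end{enumerate}
\end{theorem}

We then ask which ultrafilters are responsible for the failure of primeness. Call $e$ a \emph{left identity} of $p$ if $ep=p$.

\begin{theorem}
\label{MainFactors}
Let $G$ be a countably infinite discrete group, and let $p\in\beta G$. There is $q\in\beta G\setminus K(\beta G)$ with $qp\in K(\beta G)$ iff $p$ has infinitely many left identities in $\beta G$.
\end{theorem}

Two ideas in our approach have parallels in the work of Barto\v{s}ov\'a and Zucker \cite{BZ} on a different problem, the comparison of $S(G)$ with the enveloping semigroup of the universal minimal flow. The first is to test minimality by counting the patterns which a set displays on $N$ points. In \cite{BZ}, minimal sets have few patterns and a generic set has too many. For $\N$ we run the comparison in the other direction, and our sets have too few. The second idea is to use idempotents which lie in different minimal subflows but are identified by a multiplication map. Barto\v{s}ov\'a and Zucker find such a pair in $S(S_\infty)$. We use an infinite family $e_1,e_2,\dots$ inside a sparse subsemigroup, with $e_n+p=p$ for a single $p$.

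The new step is to combine these idempotents along an arbitrary ultrafilter $w$, by forming
\[
q=\lim_{n\to w}\,(n+e_n).
\]
A typical number for $e_n$ will carry a marker from which $n$ can be read. So the large digits of a typical number for $q$ determine the summand $n$, and $q$ contains a set with very few patterns, however rich $w$ may be. Adding $p$ erases the marker, and $q+p=w+p$. This is minimal whenever $w$ is.

Section 2 collects the background on compact semigroups. Section 3 constructs the idempotents. Section 4 counts patterns and proves Theorem \ref{MainN} and Corollary \ref{NotPrime}. Section 5 proves Theorem \ref{MainGroups}. Section 6 proves Theorem \ref{MainFactors} and ends with some questions.

\section{Compact semigroups and the Samuel compactification}

We follow the left-right conventions of \cite{HS}, which are the mirror image of those in \cite{BZ}. Primeness and semiprimeness do not depend on this choice. The following can be found in Chapters 1 and 2 of \cite{HS}.

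\begin{fact}
\label{Structure}
Let $S$ be a compact Hausdorff right-topological semigroup.
\begin{enumerate}
\item $S$ contains an idempotent. Every left ideal contains a minimal left ideal. The ideal $K(S)$ is the union of the minimal left ideals, and also the union of the minimal right ideals.
\item A minimal left ideal and a minimal right ideal intersect in a group. In particular, they have an idempotent in common.
\item If $R$ is a minimal right ideal and $e\in R$ is idempotent, then $ez=z$ for every $z\in R$.
\item For every idempotent $v\in S$, there is an idempotent $p\in K(S)$ with $pv=vp=p$.
\end{enumerate}
\end{fact}

Let $\Sigma$ be a discrete semigroup. The product on $\beta\Sigma$ is given by
\[
qp=\lim_{g\to q}\ \lim_{h\to p}\ gh.
\]
The map $z\mapsto zp$ is continuous for every $p\in\beta\Sigma$, and the map $z\mapsto gz$ is continuous for every $g\in\Sigma$. For $A\subseteq\Sigma$, the closure $\overline A=\{p:A\in p\}$ is clopen. A subset $R$ of a group $G$ is \emph{syndetic} if $G=ER$ for some finite $E$.

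\begin{fact}[\cite{HS}, Chapters 3, 4, and 6]
\label{Discrete}
Let $G$ be an infinite discrete group.
\begin{enumerate}
\item An ultrafilter $p$ is in $K(\beta G)$ iff for every $A\in p$, the set $\{g\in G:A\in gp\}$ is syndetic.
\item If $g\neq h$ are in $G$ and $p\in\beta G$, then $gp\neq hp$.
\item If $Y,Z\subseteq\beta G$ are countable and $\overline Y\cap\overline Z\neq\emptyset$, then $Y\cap\overline Z\neq\emptyset$ or $\overline Y\cap Z\neq\emptyset$.
\item $\beta G$ has infinitely many minimal left ideals.
\end{enumerate}
\end{fact}

Now let $G$ be a Hausdorff topological group. A \emph{$G$-flow} is a compact Hausdorff space with a continuous left action of $G$. The Samuel compactification $S(G)$, taken with respect to the right uniformity, is the greatest ambit of $G$. It contains $G$ as a dense subset, and it is a compact right-topological semigroup whose minimal left ideals are its minimal subflows.

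We write $\beta G$ for the space of ultrafilters on the underlying set of $G$. The inclusion of $G$ extends to a continuous surjective homomorphism $\theta:\beta G\to S(G)$. For a flow $X$, a point $x\in X$, and $z\in\beta G$, put $z\cdot x=\lim_{g\to z}g\cdot x$. Then $(zz')\cdot x=z\cdot(z'\cdot x)$. The map $z\mapsto z\cdot x$ factors through an equivariant continuous map $S(G)\to X$, which gives the following.

\begin{fact}
\label{AlmostPeriodic}
If $\theta(z)\in K(S(G))$, then $z\cdot x$ lies in a minimal subflow of $X$.
\end{fact}

\section{Idempotents with markers}

Fix a partition of $\omega$ into infinite sets $I_{j,n}$, where $j\geq0$ and $n\geq1$. Set
\[
I_j=\bigcup_{n\geq1}I_{j,n},\qquad J_j=\bigcup_{l\geq j}I_l.
\]
The letters $\alpha,\beta,\gamma$, when used for sets, always denote finite subsets of $\omega$.

\begin{defin}
The set $\alpha$ is \emph{$(j,n)$-marked} if $\alpha\subseteq J_j$, $\alpha$ meets $I_j$, $\min\alpha\geq n$, and $\max(\alpha\cap I_j)\in I_{j,n}$. We call $\max(\alpha\cap I_j)$ the \emph{marker} of $\alpha$.
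\end{defin}

\begin{lemma}
\label{Markers}
Let $\alpha$ be $(j,n)$-marked, and let $\alpha'$ be $(j,n')$-marked. If $\alpha=\alpha'$, then $n=n'$. If $\alpha\neq\alpha'$, then $\max(\alpha\triangle\alpha')\geq\max(n,n')$.
\end{lemma}

\begin{proof}
The first statement holds because the marker determines $n$. Suppose $\alpha\neq\alpha'$. If $n=n'$, then every element of $\alpha\cup\alpha'$ is at least $n$. If $n\neq n'$, then the two markers are different, and the larger of them lies in $\alpha\triangle\alpha'$. The two markers are at least $n$ and $n'$, respectively.
\end{proof}

Let $\Sigma$ be a discrete semigroup, and let $(g_i)_{i<\omega}$ be a sequence in $\Sigma$. Write $g_\alpha$ for the product of the $g_i$ with $i\in\alpha$, taken in increasing order of indices. For $j\geq1$, set
\[
T_j=\bigcap_{t<\omega}\overline{\{g_\alpha:\emptyset\neq\alpha\subseteq J_j,\ \min\alpha\geq t\}}\subseteq\beta\Sigma.
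\]
Since $g_\alpha g_\beta=g_{\alpha\cup\beta}$ whenever $\max\alpha<\min\beta$, each $T_j$ is a non-empty compact subsemigroup (\cite{HS}, Lemma 5.11). Also $T_{j+1}\subseteq T_j$. Distinguishing left ideals of such a semigroup by looking at large indices is a standard technique; see Chapter 6 of \cite{HS}. We need the following form of it.

\begin{prop}
\label{Idempotents}
Let $m\geq2$. There are idempotents $p_j\in T_j$ for $1\leq j\leq m$, and idempotents $e_{j,n}\in T_j$ for $1\leq j<m$ and $n\geq1$, such that for all $1\leq j<m$ and all $n\geq 1$:
\begin{enumerate}
\item $p_{j+1}p_j=p_j$,
\item $e_{j,n}p_j=p_j$,
\item $e_{j,n}p_{j+1}=e_{j,n}$,
\item the set $M_{j,n}=\{g_\alpha:\alpha\text{ is $(j,n)$-marked}\}$ belongs to $e_{j,n}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p_m$ be any idempotent of $T_m$. Given $p_{j+1}$, apply Fact \ref{Structure}(4) in $T_j$ to find an idempotent $p_j\in K(T_j)$ satisfying (1). Let $R_j$ be the minimal right ideal of $T_j$ containing $p_j$.

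Fix $j<m$ and $n$. Let $v\in T_j$ be the limit of the $g_i$ along a non-principal ultrafilter on $I_{j,n}$. The set $L=T_j\,v\,p_{j+1}$ is a left ideal of $T_j$. By Fact \ref{Structure}(1) and (2), there is an idempotent $e_{j,n}\in L\cap R_j$. Item (2) follows from Fact \ref{Structure}(3). Item (3) holds because $e_{j,n}\in L$ and $p_{j+1}$ is idempotent.

For (4), write $e_{j,n}=z\,v\,p_{j+1}$ with $z\in T_j$. Suppose that $\alpha\subseteq J_j$ and $\beta\subseteq J_{j+1}$ are non-empty, that $i\in I_{j,n}$, and that $n\leq\min\alpha\leq\max\alpha<i<\min\beta$. Then $\alpha\cup\{i\}\cup\beta$ is $(j,n)$-marked, with marker $i$. So $g_\alpha g_ig_\beta\in M_{j,n}$. Letting $g_\beta\to p_{j+1}$, then $g_i\to v$, and then $g_\alpha\to z$, we get $e_{j,n}\in\overline{M_{j,n}}$.
\end{proof}

\begin{lemma}
\label{Twist}
In the setting of Proposition \ref{Idempotents}, let $j<m$, let $(b_n)_{n\geq1}$ be a sequence in $\Sigma$, and let $\U$ be an ultrafilter on $\N$. Set
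\[
w=\lim_{n\to\U}b_n,\qquad q=\lim_{n\to\U}b_ne_{j,n}.
\]
Then $qp_j=wp_j$ and $qp_{j+1}=q$.
\end{lemma}

\begin{proof}
Right multiplication is continuous, so $qp_j=\lim_{n\to\U}b_ne_{j,n}p_j=\lim_{n\to\U}b_np_j=wp_j$. The second identity follows in the same way from item (3) of Proposition \ref{Idempotents}.
\end{proof}

\section{The question of Hindman and Strauss for $\beta\N$}

In this section we prove Theorem \ref{MainN} and Corollary \ref{NotPrime}. We begin with the lower bound on patterns.

\begin{lemma}
\label{ManyPatterns}
If $A\subseteq\N$ has upper Banach density $c>0$, then $\pi_A(N)\geq2^{cN}$ for every $N$. In particular, $\pi_A$ grows exponentially whenever $A\in p\in\overline{K(\beta\N)}$.
\end{lemma}

\begin{proof}
For each $N$, some interval of length $N$ contains at least $cN$ points of $A$. Otherwise, cutting long intervals into pieces of length $N$ would bound the density by a number smaller than $c$. Every subset of these points gives a different $N$-pattern. Members of ultrafilters in $\overline{K(\beta\N)}$ are piecewise syndetic (\cite{HS}, Corollary 4.41), so they have positive upper Banach density.
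\end{proof}

Now fix $f:\N\to\N$ tending to infinity. Choose integers $x_0\geq10$ and $x_{i+1}\geq10x_i$ growing so fast that
\begin{equation}
\label{Growth}
f(N)\geq2^{15^{i+1}+1}\quad\text{whenever }N\geq x_i/2.
\end{equation}
Write $x_\alpha=\sum_{i\in\alpha}x_i$. Set
\[
D_i=\Big\{x_i+\sum_{l<i}\varepsilon_lx_l+t:\ \varepsilon_l\in\{-1,0,1\},\ t\in\mathbb{Z},\ |t|\leq2i\Big\},\qquad D=\bigcup_{i<\omega}D_i.
\]
We have $\sum_{l<i}x_l\leq x_i/9$ and $2i\leq x_i/5$. Therefore
\begin{equation}
\label{Levels}
D_i\subseteq\big(\tfrac23x_i,\tfrac43x_i\big)\qquad\text{and}\qquad|D_i|\leq3^i(4i+1)\leq15^i.
\end{equation}

\begin{defin}
A set $A\subseteq\omega$ is \emph{slight} if $|a-a'|\in D$ for all distinct $a,a'\in A$.
\end{defin}

\begin{lemma}
\label{FewPatterns}
A slight set $A$ contains no three-term arithmetic progression, and it satisfies $\pi_A(N)\leq Nf(N)$ for all $N\geq x_0/2$.
\end{lemma}

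\begin{proof}
If $d\in D_i$, then $\frac43x_i<2d<\frac83x_i$, so $2d\notin D$ by \eqref{Levels}. This rules out progressions.

Let $N\geq x_0/2$, and let $k\geq1$ be the number of $i$ with $x_i\leq2N$. By \eqref{Levels}, we have $|D\cap[1,N]|\leq\sum_{i<k}15^i\leq15^k$. A non-empty $N$-pattern is determined by its least element and by the distances from that element to the others. These distances lie in $D\cap[1,N]$. Hence
\[
\pi_A(N)\leq1+N2^{15^k}\leq N2^{15^k+1}\leq Nf(N),
\]
where the last step is \eqref{Growth} with $i=k-1$.
\end{proof}

The set $\{x_\alpha:\alpha\neq\emptyset\}$ is slight, since $|x_\alpha-x_{\alpha'}|\in D_i$ for $i=\max(\alpha\triangle\alpha')$. The next lemma lets us add an arbitrary integer $n$ without losing slightness, provided that a marker records it.

\begin{lemma}
\label{Slight}
Let $Z\subseteq\omega$ be slight, and let $j\geq1$. Then the set
\[
Z^{[j]}=\{a+n+x_\alpha:\ a\in Z,\ n\geq1,\ a\leq n,\ \alpha\text{ is $(j,n)$-marked}\}
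\]
is slight.
\end{lemma}

\begin{proof}
Let $y=a+n+x_\alpha$ and $y'=a'+n'+x_{\alpha'}$ be distinct elements of $Z^{[j]}$. If $\alpha=\alpha'$, then $n=n'$ by Lemma \ref{Markers}, so $|y-y'|=|a-a'|\in D$.

Otherwise, let $i=\max(\alpha\triangle\alpha')$. By symmetry, we may assume that $i\in\alpha$. Lemma \ref{Markers} gives $n,n'\leq i$. So both $a+n$ and $a'+n'$ lie in $[1,2i]$, and $y-y'\in D_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainN}]
Apply Proposition \ref{Idempotents} to the semigroup $(\N,+)$ and the sequence $(x_i)$. The resulting idempotents are non-principal. By Fact \ref{Structure}(4), there is an idempotent $w_1\in K(\beta\N)$ with $p_1+w_1=w_1+p_1=w_1$. For $1\leq j<m$, define recursively
\[
q_j=\lim_{n\to w_j}(n+e_{j,n}),\qquad w_{j+1}=p_j+q_j.
\]
Each $w_j$ is non-principal, since the non-principal ultrafilters form an ideal. We will take $r=w_m$.

We first check by induction that
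\begin{equation}
\label{Identity}
p_j+w_j=w_j+p_j=w_j\qquad(1\leq j\leq m).
\end{equation}
This holds for $j=1$. For $j<m$, Proposition \ref{Idempotents}(1) gives $p_{j+1}+w_{j+1}=w_{j+1}$. Lemma \ref{Twist}, applied with $b_n=n$, gives $q_j+p_{j+1}=q_j$, and hence $w_{j+1}+p_{j+1}=w_{j+1}$. This proves \eqref{Identity}. The other half of Lemma \ref{Twist} now yields
\begin{equation}
\label{Erase}
q_j+p_j=w_j\qquad(1\leq j<m).
\end{equation}

Put $w_j^{(0)}=p_j$. By \eqref{Identity}, we have $w_j^{(k)}+w_j=w_j^{(k+1)}$ for all $k\geq0$. We claim that
\[
w_{j+1}^{(k+1)}=w_j^{(k)}+q_j\qquad(1\leq j<m,\ k\geq0).
\]
For $k=0$, this is the definition of $w_{j+1}$. If it holds for $k$, then by \eqref{Erase},
\[
w_{j+1}^{(k+2)}=w_j^{(k)}+q_j+p_j+q_j=w_j^{(k)}+w_j+q_j=w_j^{(k+1)}+q_j.
\]
Applying the claim repeatedly, we obtain
\begin{align*}
r^{(m)}&=w_1+q_1+\dots+q_{m-1},\\
r^{(k)}&=p_{m-k}+q_{m-k}+\dots+q_{m-1}\qquad(1\leq k<m).
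\end{align*}
The first line shows that $r^{(m)}\in K(\beta\N)$.

By Lemma \ref{FewPatterns}, it remains to find a slight set in each ultrafilter on the second line. Every $p_j$ contains the slight set $\{x_\alpha:\alpha\neq\emptyset\}$. Suppose that $z\in\beta\N$ contains a slight set $Z$, and let $j<m$. For $a\in Z$ and $n\geq a$, Proposition \ref{Idempotents}(4) gives $Z^{[j]}\in a+n+e_{j,n}$. Since $w_j$ is non-principal, letting $n\to w_j$ gives $Z^{[j]}\in a+q_j$. Letting $a\to z$ gives $Z^{[j]}\in z+q_j$. The set $Z^{[j]}$ is slight by Lemma \ref{Slight}, so induction on the number of summands finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{NotPrime}]
Apply Theorem \ref{MainN} with $m=2$ and $f(N)=N$. Then $r+r$ lies in $K(\beta\N)$, and hence in every ideal. Some $A\in r$ has at most $N^2$ many $N$-patterns for large $N$ and contains no three-term progression. By Lemma \ref{ManyPatterns}, $A$ has upper Banach density zero and $r\notin\overline{K(\beta\N)}$. So $r$ lies in none of the four ideals.
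\end{proof}

\begin{rem}
The ultrafilter $q_1$ contains the slight set $\{0\}^{[1]}$. Thus \eqref{Erase} writes the minimal idempotent $w_1$ as a sum of two ultrafilters, each of which contains a slight set.
\end{rem}

\section{Separable groups}

We now prove Theorem \ref{MainGroups}. Recall that $G$ is \emph{precompact} if every neighborhood of the identity has finitely many left translates covering $G$. We need a lemma of Solecki \cite{So} and Uspenskij \cite{U}, and we include a short proof.

\begin{lemma}
\label{TwoSided}
If $G$ is not precompact, then there is a neighborhood $V$ of the identity such that $FVF\neq G$ for every finite $F\subseteq G$.
\end{lemma}

\begin{proof}
Choose $V$ so that finitely many left translates of $VV^{-1}$ never cover $G$. Suppose that $G=FVF$ with $F$ finite, and pick $z\in K(\beta G)$. Then $A=aVb$ belongs to $z$ for some $a,b\in F$. If $A\in gz$, then $g^{-1}A\cap A\neq\emptyset$, so $g\in AA^{-1}=aVV^{-1}a^{-1}$. By Fact \ref{Discrete}(1), there is a finite $E$ with $G=EaVV^{-1}a^{-1}$. Then $G=EaVV^{-1}$, a contradiction.
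\end{proof}

\begin{proof}[Proof of Theorem \ref{MainGroups}]
If $G$ is precompact, then $K(S(G))=S(G)$, so (1) implies (2). Clearly (2) implies (3). Suppose that $G$ is separable and not precompact. We will find $r\in\beta G$ with $\theta(r)\notin K(S(G))$ and $\theta(r)\theta(r)\in K(S(G))$.

Take $V$ from Lemma \ref{TwoSided}. Let $d$ be a continuous right-invariant pseudometric on $G$ with $\{g:d(g,1)<1\}\subseteq V$. For every finite $F$, there is $g$ with $d(cg,c')\geq1$ for all $c,c'\in F$; indeed, any $g\notin F^{-1}VF$ will do.

Let $(b_n)_{n\geq1}$ list a countable dense subset of $G$, with each element listed infinitely often. We choose $g_0,g_1,\dots$ recursively. Let $F_i$ be the set of products of at most $i+2$ terms from $\{b_n:n\leq i\}\cup\{g_l:l<i\}$, including the empty product. Choose $g_i$ so that
\begin{equation}
\label{Far}
d(cg_i,c')\geq1\quad\text{for all }c,c'\in F_i.
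\end{equation}

Apply Proposition \ref{Idempotents} with $m=2$ to this sequence, regarding $G$ as discrete, and write $p=p_1$ and $e_n=e_{1,n}$. Every tail of $(b_n)$ is dense in $S(G)$. So there is a non-principal ultrafilter $\U$ on $\N$ such that $w=\lim_{n\to\U}b_n\in\beta G$ satisfies $\theta(w)\in K(S(G))$. Set
\[
q=\lim_{n\to\U}b_ne_n,\qquad r=pq.
\]
By Lemma \ref{Twist}, $rr=p(qp)q=pwpq$. Hence $\theta(r)\theta(r)\in K(S(G))$.

To see that $\theta(r)$ is not minimal, consider the set
\[
U=\{g_\beta b_ng_\alpha:\ n\geq1,\ \beta\subseteq J_1\cap[0,n),\ \alpha\text{ is $(1,n)$-marked}\}.
\]

\medskip
\noindent\emph{Claim.} Let $t\in I_0$ and $1\leq k\leq t$. Let $n>t$, let $\beta\subseteq J_1\cap(t,n)$, and let $\alpha$ be $(1,n)$-marked. Then $h=b_kg_tg_\beta b_ng_\alpha$ satisfies $d(h,U)\geq1$.
\medskip

Put $\gamma=\{t\}\cup\beta$, so that $h=b_kg_\gamma b_ng_\alpha$. Let $u=g_{\beta'}b_{n'}g_{\alpha'}\in U$.

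First suppose that $\alpha\neq\alpha'$, and let $i=\max(\alpha\triangle\alpha')$. By Lemma \ref{Markers}, we have $k,n,n'\leq i$. The factors of $g_\alpha$ and $g_{\alpha'}$ with index above $i$ are the same, and by right-invariance we may cancel them. One of $h,u$ then becomes $cg_i$ and the other becomes $c'$, with $c,c'\in F_i$. So $d(h,u)\geq1$ by \eqref{Far}.

Now suppose that $\alpha=\alpha'$. Then $n=n'$, so $d(h,u)=d(b_kg_\gamma,g_{\beta'})$. As $I_0$ is disjoint from $J_1$, we have $t\in\gamma\setminus\beta'$. Hence $i=\max(\gamma\triangle\beta')$ satisfies $i\geq t\geq k$. Cancel the factors with index above $i$ and apply \eqref{Far} as before. This proves the claim.

\medskip
Let $X$ be the space of functions $G\to[0,1]$ which are $1$-Lipschitz for $d$, with the topology of pointwise convergence. The formula $(g\cdot x)(a)=x(ag)$ makes $X$ a $G$-flow. Define $x\in X$ by $x(a)=\max(0,1-d(a,U))$, and let $y=r\cdot x$. Then
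\[
y(a)=\lim_{h'\to p}\ \lim_{n\to\U}\ \lim_{h''\to e_n}\ x(ah'b_nh'').
\]
For any fixed $t$, we may restrict $h'$ in this limit to the elements $g_\beta$ with $\emptyset\neq\beta\subseteq J_1$ and $\min\beta>t$. We may then restrict $n$ to be larger than $\max\beta$, and restrict $h''$ to $M_{1,n}$. It follows that $y(1)=1$. By the claim, it also follows that $(g_t\cdot y)(b_k)=y(b_kg_t)=0$ whenever $k\leq t\in I_0$.

A cluster point of $(g_t\cdot y)_{t\in I_0}$ is therefore a continuous function which vanishes on a dense set. So the orbit closure of $y$ contains the fixed point $0$, while $y\neq0$. Thus $y$ lies in no minimal subflow, and $\theta(r)\notin K(S(G))$ by Fact \ref{AlmostPeriodic}.
\end{proof}

\section{The right-hand factors in a countable group}

Throughout this section, $G$ is a countably infinite discrete group and $K=K(\beta G)$. Fix $p\in\beta G$, and let
\[
C=\{e\in\beta G:ep=p\}.
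\]
This is a subsemigroup of $\beta G$ containing $1$. Theorem \ref{MainFactors} is the conjunction of the next two propositions. In the first, the left identities come with no markers, and we separate them using the non-minimality of $p$ instead.

\begin{prop}
If $C$ is infinite, then there is $q\notin K$ with $qp\in K$.
\end{prop}

\begin{proof}
If $p\in K$, take $q=1$. Otherwise, Fact \ref{Discrete}(1) gives $A\in p$ such that $R=\{g:A\in gp\}$ is not syndetic. Note that $1\in R$, and that for every finite $F\subseteq G$ there is $a$ with $Fa\cap R=\emptyset$.

Write $G$ as an increasing union of finite sets $F_1\subseteq F_2\subseteq\cdots$ containing $1$. Choose $a_1,a_2,\dots$ recursively so that the sets $W_k=F_kF_ka_k$ satisfy
\begin{equation}
\label{Blocks}
W_l^{-1}W_k\cap R=\emptyset\quad\text{for }l<k.
\end{equation}
Since $1\in R$, the $W_k$ are pairwise disjoint. Set $B_k=F_ka_k\subseteq W_k$. As $C$ is infinite, we can choose $e_b\in C$ for each $b\in\bigcup_kB_k$ so that $b\mapsto e_b$ is injective on each $B_k$. Consider the points
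\[
z_{g,b}=gbe_b\qquad(k\geq1,\ g\in F_k,\ b\in B_k).
\]

These points are distinct. Indeed, suppose that $z_{g,b}=z_{g',b'}$. Multiplying on the right by $p$ and using Fact \ref{Discrete}(2), we get $gb=g'b'$. So $b$ and $b'$ lie in the same $B_k$, and $e_b=e_{b'}$. Hence $b=b'$ and $g=g'$.

They also form a discrete set. Let $g\in F_l$ and $b\in B_l$, and consider the clopen set
\[
O=\{z\in\beta G:A\in(gb)^{-1}zp\}.
\]
We have $z_{g',b'}\in O$ iff $(gb)^{-1}g'b'\in R$. So $O$ contains $z_{g,b}$, and by \eqref{Blocks} it contains only finitely many of the other points.

By Fact \ref{Discrete}(3), the points with $g=1$ and the points with $g\neq1$ have disjoint closures. So there is $Y\subseteq G$ such that $Y\in z_{g,b}$ iff $g=1$.

Let $a\in\beta G$ be a cluster point of the sequence $(a_k)$. For each $g\in G$, we have $ga_k\in B_k$ for all large $k$. Hence every ultrafilter in the left ideal $(\beta G)a$ contains $\bigcup_{k\geq l}B_k$ for every $l$. Pick $w\in K\cap(\beta G)a$, and set $q=\lim_{b\to w}be_b$. As in Lemma \ref{Twist}, $qp=wp\in K$. For each $g\in G$, we have $gq=\lim_{b\to w}z_{g,b}$. So $\{g:Y\in gq\}=\{1\}$, and $q\notin K$ by Fact \ref{Discrete}(1).
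\end{proof}

\begin{prop}
If $C$ is finite and $qp\in K$, then $q\in K$.
\end{prop}

\begin{proof}
We first note that $C\cap K=\emptyset$. Suppose $e\in C$ lies in a minimal right ideal. Every idempotent $e'$ of that ideal satisfies $e'e=e$, so $e'\in C$. There are infinitely many such $e'$, by Facts \ref{Structure}(2) and \ref{Discrete}(4), and this is impossible.

Suppose now that $qp\in K$ and $q\notin K$. By Fact \ref{Structure}, there is an idempotent $u\in K$ with $uqp=qp$. Set $s=uq$, so that $s\in K$ and $sp=qp$. Since $sC\subseteq K$, we have $q\notin sC$.

We claim that $s\in qC$. If not, then as $C$ is finite, we can choose $A_0\in q$ and $B_0\in s$ with $\overline{A_0}\cap sC=\emptyset$ and $\overline{B_0}\cap qC=\emptyset$. By continuity of right multiplication,
\[
A=\{a\in A_0:aC\cap\overline{B_0}=\emptyset\}\in q\qquad\text{and}\qquad B=\{b\in B_0:bC\cap\overline{A_0}=\emptyset\}\in s.
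\]
The point $qp=sp$ lies in the closures of both $Ap$ and $Bp$. These closures are $\overline A\,p$ and $\overline B\,p$. By Fact \ref{Discrete}(3), either $ap=zp$ for some $a\in A$ and $z\in\overline B$, or $bp=zp$ for some $b\in B$ and $z\in\overline A$. In the first case $a^{-1}z\in C$, so $z\in aC\cap\overline{B_0}$, contrary to the definition of $A$. The second case is symmetric. This proves the claim.

Write $s=qe$ with $e\in C$. Then $se=uqe=us=s$, so $qe^k=s$ for all $k\geq1$. Some power of $e$ is idempotent because $C$ is finite, so we may assume that $e$ is idempotent. Now $s=uq=qe$ lies in the closures of both $Gq$ and $Ge$. By Fact \ref{Discrete}(3), either $q\in(\beta G)e$ or $e\in(\beta G)q$. In the first case, $q=qe=s\in K$, contrary to our assumption. In the second case, write $e=zq$. Then $e=ee=zqe=zs\in K$, which contradicts $C\cap K=\emptyset$.
\end{proof}

We close with some questions. Theorem \ref{MainFactors} describes the possible right-hand factors, but it does not describe the possible products.

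\begin{que}
Which elements of $K(\beta\N)$ are sums of two non-minimal ultrafilters? Which have the form $r+r$ with $r$ non-minimal?
\end{que}

The proof of Theorem \ref{MainGroups} uses a countable dense set, and unlike the pattern count of Section 4, it gives no information about the closure of the smallest ideal.

\begin{que}
Does Theorem \ref{MainGroups} hold without separability? Is there a non-compact Polish group $G$ for which $\overline{K(S(G))}$ is semiprime?
\end{que}

\end{document}
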